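\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
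\newcommand{\cX}{\mathcal X}
\newcommand{\claim}[1]{\par\medskip\noindent\underline{Claim #1.}\ }
\numberwithin{equation}{section}

\subjclass[2020]{57M12, 57K10, 11R32, 20E18, 20F36}
\keywords{Chebotarev link, Neukirch--Uchida theorem, arithmetic topology, Hurwitz action, Poitou--Tate duality}

\title{Chebotarev links with rigid absolute Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gropper, Ueki and Wang proved a Neukirch--Uchida theorem for covers of $S^3$ branched over a Chebotarev link, assuming that the isomorphism of Galois groups preserves the characteristic of every knot. They asked whether some link makes this assumption unnecessary. We construct such links in every closed oriented 3-manifold. For them, every open homomorphism between the absolute Galois groups of two branched covers comes from a unique map of covers. For an arbitrary Chebotarev link, we show that it suffices to preserve the characteristic on a set of knots of positive upper density, and that an infinite set does not suffice. We also prove Poitou--Tate duality for every Chebotarev link. The construction uses braid group actions to prescribe the small nonabelian simple quotients that ramify at each new knot.
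\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove a Neukirch--Uchida theorem for branched covers of 3-manifolds which, like the theorem for number fields, applies to every isomorphism of Galois groups.

\subsection{Rigidity of number fields and of branched covers}

We call a homomorphism of profinite groups \emph{open} if it is continuous and has open image. The theorem of Neukirch and Uchida \cite{Neu,Uch76} says that every isomorphism between open subgroups of $\Gal(\overline{\mathbb Q}/\mathbb Q)$ is a conjugation. Uchida \cite{Uch81} conjectured that the same is true of every open homomorphism.

In arithmetic topology, the set of primes is replaced by a \emph{Chebotarev link} $\cL=\bigcup_{n\geq1}K_n$ in a closed connected oriented 3-manifold $M$ (Definition \ref{def:cheb}). With $L_n=K_1\cup\dots\cup K_n$, its \emph{absolute Galois group} is
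\[
G=\Gal(M,\cL)=\varprojlim_n\widehat\pi_1(M\setminus L_n).
\]
An open subgroup $U\subset G$ is the absolute Galois group of a connected finite cover $M_U\to M$ branched over a finite sublink of $\cL$. By a \emph{knot of $M_U$} we mean a component $k$ of the preimage of $\cL$. It has a decomposition group $D_k\subset U$, defined up to conjugacy. The component of $\cL$ below $k$ plays the part of its residue characteristic.

\begin{Def}
Let $k$ be a knot of $M_U$ over $K\subset\cL$. A homomorphism $\sigma\colon U\to G$ \emph{preserves the characteristic of $k$} if $\sigma(D_k)$ lies in a $G$-conjugate of $D_K$.
\end{Def}

Our starting point is the following result.

\begin{theorem*}[Gropper--Ueki--Wang {\cite[Theorem 1]{GUW}}]
Let $\cL\subset S^3$ be a stably Chebotarev link. An isomorphism $\sigma\colon U_1\to U_2$ between open subgroups of $G$ induces a bijection between the knots of the two covers. If $\sigma$ preserves the characteristic of every knot, then it is conjugation by a unique element of $G$.
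\end{theorem*}

The same authors have since shown that every Chebotarev link is stably Chebotarev \cite{GUW2}. The hypothesis on characteristics has remained, and they ask whether there is any link for which it holds automatically \cite[Questions 1.6 and 9.1(1)]{GUW}.

\subsection{Main results}

Our main theorem gives such links. It also allows any base manifold, and homomorphisms that are not assumed injective.

\begin{mainthm}\label{thm:main}
Let $M$ be a closed connected oriented 3-manifold. Every finite link in $M$ is an initial segment of a Chebotarev link $\cL$ with the following property. For every open subgroup $U$ of $G=\Gal(M,\cL)$ and every open homomorphism $\sigma\colon U\to G$, there is a unique $\alpha\in G$ such that $\sigma(u)=\alpha u\alpha^{-1}$ for all $u\in U$.

Consequently, for all open subgroups $U_1,U_2\subset G$, the natural map
\[
\Hom_M(M_{U_1},M_{U_2})\longrightarrow\Hom^{\mathrm{open}}(U_1,U_2)/\Inn(U_2)
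\]
from the set of maps of covers is bijective. In particular, two such covers are isomorphic over $M$ if and only if their absolute Galois groups are isomorphic as profinite groups.
\end{mainthm}

For arbitrary Chebotarev links we weaken the hypothesis. The \emph{upper density} of a set $\mathcal K$ of knots of $M_U$ is
\[
\limsup_{\nu\to\infty}\frac1\nu\,\#\{k\in\mathcal K\mid k\text{ has degree one over one of }K_1,\dots,K_\nu\}.
\]
If the limit exists we call it the \emph{density}. It is then the natural density for the ordering by norm \cite[Section 4]{GUW2}. The set of all knots has density $1$.

\begin{mainthm}\label{thm:density}
Let $\cL\subset M$ be any Chebotarev link, $U\subset G$ an open subgroup, and $\sigma\colon U\to G$ an open homomorphism. If $\sigma$ preserves the characteristic on a set of knots of positive upper density, then $\sigma$ is conjugation by a unique element of $G$.
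\end{mainthm}

Thus the knots whose characteristic is preserved are either all the knots or a set of density zero. The next example shows that Theorem \ref{thm:main} cannot hold for every Chebotarev link, and that ``positive upper density'' cannot be replaced by ``infinite''. It answers the existence part of \cite[Question 9.1(2)]{GUW}.

\begin{mainthm}\label{thm:example}
For the planetary link of the figure-eight knot in $S^3$, there is an isomorphism from $G$ onto an open subgroup of index $4$ which preserves the characteristic of infinitely many knots.
\end{mainthm}

Question 1.6 of \cite{GUW} also asks that the link satisfy Poitou--Tate duality. This turns out to be no restriction. Write $A^\vee=\Hom(A,\mathbb Q/\Z)$. Let $P^i(U,A)$ be the product of the groups $H^i(D_k,A)$ over all knots of $M_U$, restricted with respect to the unramified subgroups.

\begin{mainthm}\label{thm:PT}
For every Chebotarev link, every open subgroup $U\subset G$ and every finite $U$-module $A$, there is an exact sequence
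\begin{align*}
0&\to H^0(U,A)\to P^0(U,A)\to H^2(U,A^\vee)^\vee\\
&\to H^1(U,A)\to P^1(U,A)\to H^1(U,A^\vee)^\vee\\
&\to H^2(U,A)\to P^2(U,A)\to H^0(U,A^\vee)^\vee\to0.
\end{align*}
\end{mainthm}

Together with \cite{GUW2}, Theorems \ref{thm:main} and \ref{thm:PT} answer Questions 1.6, 9.1(1) and 9.2 of \cite{GUW} affirmatively.

\subsection{Relation to earlier work}

\subsubsection{Arithmetic topology}
Chebotarev links were proposed by Mazur \cite{Maz} and first constructed by McMullen \cite{McM}. We work in the framework of \cite{GUW}. Section \ref{sec:local} extends the local-global principles of that paper, which obtains the middle three terms of Theorem \ref{thm:PT} for trivial modules from Lefschetz duality.

\subsubsection{Profinite rigidity}
Xu \cite{Xu} shows that lattices $\Gamma\subset\PSL_2(\mathbb C)$ are profinitely rigid among themselves and satisfy $\Out(\widehat\Gamma)\cong\Out(\Gamma)$. To apply this here, one would need to know that $\sigma$ descends to the groups of finite sublinks. That is a statement about inertia groups, and $G$ does not determine these: Dehn surgery on a component changes its inertia group without changing $G$. Our proofs use no hyperbolic geometry.

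\subsubsection{Anabelian geometry}
A proof of Uchida's conjecture for number fields is given in the recent preprint \cite{OAI}; we do not use it. The use of the regular representation in Section \ref{sec:density} goes back to Uchida \cite{Uch76}. For large classes of profinite groups, Jarden--Ritter \cite{JR} and Minamide--Sawada--Tsujimura \cite{MST} prove that an isomorphism sending \emph{every} procyclic subgroup to a conjugate is a conjugation. Proposition \ref{prop:measure} is a statement of this kind in which a set of positive measure suffices.

\subsubsection{Braid group actions}
The one deep result used for Theorem \ref{thm:main} is the full monodromy theorem of Roberts and Venkatesh \cite{RV}, which depends on the classification of finite simple groups. Its antecedent for closed surfaces is due to Dunfield and Thurston \cite{DT}. Kuperberg and Samperton \cite{KS} refined it to control the surjective colourings of a plat by braids acting trivially on the nonsurjective ones, and Section \ref{sec:tangle} borrows this idea. The additional difficulty here is to treat all conjugacy classes, and all sheets of a covering, at the same time.

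\subsection{Summary of analogies}
The table lists the arithmetic models for our results.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Number theory}&\textbf{3-manifold topology}&\textbf{Reference}\\
\midrule
Neukirch--Uchida theorem, Uchida's conjecture&Open maps are conjugations&Thm.~\ref{thm:main}\\
Primes of positive density&Knots of positive density&Thm.~\ref{thm:density}\\
Grunwald--Wang theorem&Independence of peripheral tori&Lem.~\ref{lem:GW}\\
Poitou--Tate duality&Limit of Lefschetz dualities&Thm.~\ref{thm:PT}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Outline of the paper}
Section \ref{sec:background} contains background and the plan of the proof. Section \ref{sec:local} proves the local-global principles, including Theorem \ref{thm:PT}. Section \ref{sec:density} proves Theorems \ref{thm:density} and \ref{thm:example}. Sections \ref{sec:tangle} and \ref{sec:knots} construct tangles and knots with prescribed simple quotients, and Section \ref{sec:proof} uses them to prove Theorem \ref{thm:main}. Section \ref{sec:questions} records two open questions.

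\section{Preliminaries and background}\label{sec:background}

\subsection{Chebotarev links}
Knots are smooth and oriented, and base points are chosen off the link. We write $T_k$ for a tubular neighbourhood of a knot $k$, and $X_L$ for the exterior of a finite link $L$. Neighbourhoods are shrunk whenever further components are considered.

\begin{Def}[\cite{Maz,McM}]\label{def:cheb}
A sequence of disjoint knots $K_1,K_2,\dots$ in $M$ is a \emph{Chebotarev link} if, for every $n$, every surjection $\rho$ from $\pi_1(M\setminus L_n)$ onto a finite group $Q$, and every conjugacy class $C\subset Q$, the set of $j>n$ with $\rho([K_j])=C$ has natural density $|C|/|Q|$.
\end{Def}

We recall some terminology from \cite[Section 3]{GUW}. An open subgroup $U\subset G$ is the inverse limit of the groups $\widehat\pi_1(X_L)$, where $L$ runs over finite unions of knots of $M_U$. The group $D_k$ is the image of $\widehat\pi_1(\partial T_k)$ in $U$. The inertia group $I_k\subset D_k$ is topologically generated by the meridian. In a finite quotient of $U$, all but finitely many knots are \emph{unramified}, meaning that $I_k$ maps trivially. The image of $D_k$ is then generated by the image of the longitude, called the \emph{Frobenius}.

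The following count is \cite[Proposition 3.3]{GUW2}.

\begin{lemma}\label{lem:count}
Let $\cL$ be Chebotarev, let $W$ be an open normal subgroup of $U$, and let $C\subset U/W$ be invariant under conjugation. The knots of $M_U$ with Frobenius in $C$ have density $|C|/[U:W]$.
\end{lemma}

\begin{proof}
After shrinking $W$ we may assume that it is normal in $G$. Let $K$ be unramified in $G/W$, with Frobenius $g$. The knots of degree one over $K$ correspond to the cosets $Ux$ with $xgx^{-1}\in U/W$, and $xgx^{-1}$ is the corresponding Frobenius. The number of cosets with $xgx^{-1}\in C$ is a class function of $g$ with mean $[G:U]\,|C|/[G:W]$.
\end{proof}

\subsection{The Hurwitz action}
For $x$ in a group $S$, let $x^S$ denote its conjugacy class. The braid group acts on tuples of elements of $S$, a standard generator replacing two adjacent entries $(x,y)$ by $(y,y^{-1}xy)$. This action preserves the product of the entries and the subgroup they generate, and it commutes with $\Aut(S)$. Pure braids preserve the conjugacy class of each entry. We write $[x]$ for the $\Aut(S)$-orbit of a tuple $x$.

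\begin{theorem}[Roberts--Venkatesh]\label{thm:RV}
Let $S$ be a nonabelian finite simple group. There are $n_0$ and $\varepsilon>0$ with the following property. Let $x=(x_1,\dots,x_m)$ be a generating tuple of nonidentity elements of $S$ with product $1$, in which every conjugacy class that occurs does so at least $n_0$ times. Let $\mathrm{Br}_x$ be the group of braids whose permutation preserves the sequence $(x_1^S,\dots,x_m^S)$. Then the $\mathrm{Br}_x$-orbit of $[x]$ has at least $\varepsilon\prod_i|x_i^S|$ elements, and $\mathrm{Br}_x$ acts on it as the alternating or the symmetric group.
\end{theorem}

The last assertion is \cite[Theorem 5.1]{RV} for simple groups. The lower bound follows from the Conway--Parker theorem and the mass formulas in \cite[Sections 3 and 4]{RV}.

\subsection{Strategy of proof}
In the arithmetic proof, the residue characteristic is read off from the decomposition group. Here all decomposition groups are isomorphic, so we distinguish the open subgroups of $G$ directly.
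\begin{enumerate}
\item An open homomorphism that sends enough elements to conjugates of their own powers is a conjugation (Proposition \ref{prop:measure}).
\item Fix a finite regular cover. A homotopy of a knot can remove any deck-invariant collection of the small nonabelian simple quotients that ramify over it, without creating others (Proposition \ref{prop:prune}).
\item We build $\cL$ one knot at a time. Most knots serve the Chebotarev law and carry no small nonabelian simple quotient. Each remaining knot marks an open subgroup $H$, by giving it many quotients isomorphic to a new simple group.
\item An open subgroup that surjects onto $H$ inherits these quotients. This forces it into a conjugate of $H$, and step (1) then applies.
\end{enumerate}

\section{Local-global principles}\label{sec:local}

In this section and the next, $\cL\subset M$ is any Chebotarev link and $U\subset G$ is open. The first lemma is dual to \cite[Theorem 4]{GUW} when $M=S^3$ and $m$ is prime.

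\begin{lemma}\label{lem:GW}
Let $L$ be a finite union of knots of $M_U$, and let $m\geq1$. Then the map
\[
\bigoplus_{k\subset L}H_1(\partial T_k;\Z/m)\longrightarrow U^{\mathrm{ab}}/m
\]
is injective. In particular, $\widehat\pi_1(\partial T_k)\cong\widehat\Z^2$ maps isomorphically onto $D_k$.
\end{lemma}

\begin{proof}
Take coefficients in $\Z/m$. By Lemma \ref{lem:count}, there is a finite union $L'$ of other knots of $M_U$ whose classes generate $H_1(X_L)$. An element $a$ of the kernel vanishes in $H_1(X_{L\cup L'})$, so $a=\partial z$ for some $z\in H_2(X_{L\cup L'},\partial X_L)$. The image of $z$ in
\[
H_2(X_L,\partial X_L)\cong\Hom(H_1(X_L),\Z/m)
\]
has intersection number zero with every component of $L'$. This image is therefore zero, and so is $a$. The last statement follows by varying $m$.
\end{proof}

For an open normal subgroup $V\subset G$ and a prime $p$, put $A_V=V^{\mathrm{ab}}/p$. Conjugation makes it a profinite $\F_p[G/V]$-module.

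\begin{corollary}\label{cor:faithful}
If $r\in\F_p[G/V]$ annihilates an open subgroup of $A_V$, then $r=0$.
\end{corollary}

\begin{proof}
Infinitely many components of $\cL$ are unramified in $G/V$ with trivial Frobenius. Over each of them, $G/V$ permutes the knots of $M_V$ simply transitively. By Lemma \ref{lem:GW}, the meridians of these knots span a free $\F_p[G/V]$-submodule of $A_V$ of infinite rank. Hence $rA_V$ is infinite if $r\neq0$.
\end{proof}

The rest of this section is needed only for Theorem \ref{thm:PT}. A finite $U$-module $A$ defines a local system on $X_L\subset M_U$ for all large $L$. Put $\mathcal H^i(U,A)=\varinjlim_LH^i(X_L;A)$.

\begin{lemma}\label{lem:compare}
The natural map $H^i(U,A)\to\mathcal H^i(U,A)$ is an isomorphism for $i\leq2$.
\end{lemma}

\begin{proof}
This is clear for $i=0$. It holds for $i=1$ because a crossed homomorphism to $A$ factors through a finite quotient.

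We show that every $x\in\mathcal H^2(U,A)$ vanishes on some open subgroup. Passing to a cover, we may assume that $A=\Z/m$ with trivial action. Represent $x$ on $X_L$. Since $D_k\cong\widehat\Z^2$, there is an open normal subgroup $U'\subset U$ with $U'\cap D_k\subset mD_k$ for all $k\subset L$. Let $L'\supset L$ contain the branch locus of $M_{U'}\to M_U$, and let $X'\to X_{L'}$ be the associated covering.

The pullback $x'$ of $x$ vanishes on $\partial X'$. Indeed, the tori around $L$ are covered with degree divisible by $m$, and the other boundary tori of $X_{L'}$ bound solid tori in $X_L$. So $x'$ comes from a class in $H^2(X',\partial X';\Z/m)\cong H_1(X';\Z/m)$. By Lemma \ref{lem:count}, this class is represented by a knot $k'$ of $M_{U'}$. Thus $x'$ vanishes on the complement of $k'$, and $x$ maps to zero in $\mathcal H^2(U',A)$. (This last step follows \cite[Lemma 6.3]{GUW}.)

Classes in $H^2(U,A)$ also vanish on open subgroups. By Shapiro's lemma, a given class of degree two in either theory is therefore killed by the embedding of $A$ into a finite coinduced module $B$. In each theory, the classes killed by $A\to B$ form the cokernel of $H^1(U,B)\to H^1(U,B/A)$. This proves both injectivity and surjectivity for $i=2$.
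\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PT}]
Take nonempty finite links $L\subset L'$ such that $A$ is defined on $X_L$, and consider the pair
\[
\Bigl(X_L,\ \partial X_L\cup\bigcup_{k\subset L'\setminus L}T_k\Bigr).
\]
By excision and Lefschetz duality, its cohomology in degree $i+1$ is
\[
H^{i+1}(X_{L'},\partial X_{L'};A)\cong H^{2-i}(X_{L'};A^\vee)^\vee.
\]
The groups $\Z$ and $\Z^2$ have the same cohomology with finite coefficients as their profinite completions. So Lemma \ref{lem:GW} identifies $H^i(\partial T_k;A)$ with $H^i(D_k,A)$. For $k\not\subset L$, it identifies $H^i(T_k;A)$ with the unramified subgroup $H^i(D_k/I_k,A)\subset H^i(D_k,A)$. The long exact sequence of the pair thus consists of the rows
\[
H^i(X_L;A)\to\prod_{k\subset L}H^i(D_k,A)\times\prod_{k\subset L'\setminus L}H^i(D_k/I_k,A)\to H^{2-i}(X_{L'};A^\vee)^\vee
\]
for $i=0,1,2$, with zero at both ends.

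Inclusions of pairs make these sequences an inverse system in $L'$ and a direct system in $L$. All terms are finite, so the inverse limit over $L'$ is exact. Its right-hand terms are $\mathcal H^{2-i}(U,A^\vee)^\vee$. The direct limit over $L$ then turns the left-hand terms into $\mathcal H^i(U,A)$ and the middle terms into $P^i(U,A)$. Lemma \ref{lem:compare} completes the proof.
\end{proof}

\section{Rigidity from sets of positive density}\label{sec:density}

Let $\sigma\colon U\to G$ be an open homomorphism. For an open normal subgroup $V\subset G$, put
\[
\Omega_V(\sigma)=\{g\in U\mid\sigma(g)V\text{ is conjugate in }G/V\text{ to a power of }gV\}.
\]
These sets are open and closed, and they shrink with $V$. By compactness, their intersection is
\[
\Omega(\sigma)=\{g\in U\mid\sigma(g)=tg^at^{-1}\text{ for some }t\in G,\ a\in\widehat\Z\}.
\]

\begin{prop}\label{prop:measure}
If $\Omega(\sigma)$ has positive Haar measure, then $\sigma$ is conjugation by a unique element of $G$.
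\end{prop}

\begin{proof}
Given an open normal subgroup $V\subset G$, choose an open normal subgroup $W$ of $G$ inside $V\cap\sigma^{-1}(V)$. For a prime $p$, the inclusion and $\sigma$ induce maps $\iota,\theta\colon A_W\to A_V$. Both have open image, and for $u\in U$ we have
\[
\iota u=u\iota,\qquad\theta u=\sigma(u)\theta.
\]
Write $\varphi\approx\psi$ if two continuous homomorphisms $A_W\to A_V$ agree on an open subgroup. This relation is preserved by composition with continuous endomorphisms on either side. By Corollary \ref{cor:faithful}, for $r\in\F_p[G/V]$,
\begin{equation}\label{eq:cancel}
r\iota\approx0\ \text{ or }\ r\theta\approx0\quad\Longrightarrow\quad r=0.
\end{equation}
By compactness there is $g_0\in U$ all of whose neighbourhoods meet $\Omega(\sigma)$ in positive measure. Let $C$ be the closed subgroup generated by $g_0$.

\claim{1} \emph{There is $t\in G$ such that $\sigma(u)\in tCuCt^{-1}$ for all $u\in U$.}

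\medskip
Fix $V$ and $W$. Let $f$ be the order of $g_0$ in $G/W$, take $p>f^2$, and put $N=1+g_0+\dots+g_0^{f-1}$. For $w\in W$, the class of $(wg_0)^f$ in $A_W$ is $N\overline w+\overline{g_0^f}$. Hence, if $wg_0\in\Omega(\sigma)$, then
\[
(\theta-at\iota)\bigl(N\overline w+\overline{g_0^f}\bigr)=0
\]
for some $(a,t)\in\F_p\times G/V$. For each of these finitely many pairs, the set of solutions $w$ is empty or a coset of the closed subgroup $\{w\mid(\theta-at\iota)N\overline w=0\}$. One of these subgroups has positive measure, and so is open. For the corresponding pair,
\[
\theta N\approx atN\iota.
\]
If $a=0$, then $\sigma(N)\theta\approx0$. This contradicts \eqref{eq:cancel}, since $\sigma(N)$ has augmentation $f\neq0$. So $a\neq0$. For $u\in U$ we compute $\theta NuN$ in two ways:
\[
a\,\sigma(N)\sigma(u)tN\iota\approx\sigma(N)\sigma(u)\theta N=\theta NuN\approx a\,tNuN\iota.
\]
By \eqref{eq:cancel}, $\sigma(N)\sigma(u)tN=tNuN$ in $\F_p[G/V]$. Each side is a sum of $f^2<p$ group elements, so the term $\sigma(u)t$ on the left also occurs on the right. Thus $\sigma(u)\in tCuCt^{-1}V$ for all $u\in U$.

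The elements $t\in G$ with this property form a nonempty closed set that shrinks with $V$. Any $t$ in the intersection of these sets proves the claim.

\claim{2} \emph{For every $V$, there is $s\in G/V$ such that $\sigma(u)=sus^{-1}$ in $G/V$ for all $u\in U$.}

\medskip
Take any prime $p$. For $w\in W$, Claim 1 gives $c,c'\in C$ with
\[
\sigma(w)=tcwc't^{-1}=(tc)(wc'c)(tc)^{-1}.
\]
Since $w$ and $\sigma(w)$ lie in $V$, so does $c'c$. With $s=tcV$ we obtain $(\theta-s\iota)\overline w=s\,\overline{c'c}$. The procyclic group $C\cap V$ has finite image in $A_V$. So $A_W$ is covered by finitely many cosets of the closed subgroups $\ker(\theta-s\iota)$, $s\in G/V$. One of these subgroups is open, that is, $\theta\approx s\iota$. Then
\[
\sigma(u)s\iota\approx\sigma(u)\theta=\theta u\approx su\iota,
\]
and \eqref{eq:cancel} proves the claim.

\medskip
By Claim 2 and compactness, $\sigma$ is conjugation by an element of $G$. For uniqueness, let $z\in G$ centralize $U$. Then $z-1$ annihilates $A_V$ for every open normal subgroup $V$ of $G$ inside $U$. By Corollary \ref{cor:faithful}, $z$ lies in every such $V$, so $z=1$.
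\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\delta>0$ be the upper density in question, and take $V$ and $W$ as above. The set $\Omega_V(\sigma)$ is a union of cosets of $W$ and is invariant under conjugation by $U$.

Let $k$ have degree one over a knot $K$ that is unramified in $G/W$. Then $D_k$ is a conjugate of $D_K$, and its image in $G/V$ is generated by the longitude $\lambda$. If $\sigma$ preserves the characteristic of $k$, it follows that $\lambda\in\Omega_V(\sigma)$. By Lemma \ref{lem:count}, $\Omega_V(\sigma)$ has measure at least $\delta$ for the Haar probability measure of $U$. This holds for all $V$, so $\Omega(\sigma)$ has measure at least $\delta$. Now apply Proposition \ref{prop:measure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $N$ be the mapping torus of $\Lambda=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ on $\mathbb R^2/\Z^2$. The complement of the orbit of $0$ under the suspension flow is the figure-eight knot complement. The planetary link consists of the figure-eight knot and the remaining closed orbits. It is Chebotarev when ordered by length in a generic metric \cite[Corollary 1.3]{McM}. Thus $G=\varprojlim\widehat\pi_1(N\setminus L)$, where $L$ runs over finite unions of closed orbits.

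Multiplication by $2$ commutes with $\Lambda$ and defines a covering $d\colon N\to N$ of degree $4$. For each $L$, the set $d^{-1}(L)$ is again a finite union of closed orbits, and these unions are cofinal. The coverings $N\setminus d^{-1}(L)\to N\setminus L$ therefore induce an injection $\sigma\colon G\to G$, defined up to conjugation, whose image is open of index $4$.

The map $\sigma$ sends $D_K$ into a conjugate of $D_{d(K)}$. So it preserves the characteristic of every orbit with $d(K)=K$. This includes the orbit of every point in the kernel of $\Lambda^j-2$ on $\mathbb R^2/\Z^2$, for $j\geq1$. That kernel is a finite $\Lambda$-invariant group of order $2\operatorname{tr}(\Lambda^j)-5$, which tends to infinity. Hence there are infinitely many such orbits.
\end{proof}

\section{Tangles with prescribed colourings}\label{sec:tangle}

Fix an integer $b\geq60$. Let $\cS$ be a set of representatives of the isomorphism classes of nonabelian simple groups of order at most $b$.

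A \emph{tangle} $\tau$ is a union of $r$ disjoint properly embedded arcs in a 3-ball $B$. Put $F_\tau=\pi_1(B\setminus\tau)$. The \emph{size} of a homomorphism $\varphi\colon F_\tau\to S$ is $\prod_{i=1}^r|\varphi(\mu_i)^S|$, where $\mu_i$ is a meridian of the $i$-th arc. Let $\tau_0$ be a trivial tangle. Its group $F=F_{\tau_0}$ is free on suitable meridians $\mu_1,\dots,\mu_r$, and it is a quotient of $\Pi=\pi_1(\partial B\setminus\tau_0)$.

Fix an integer $t\geq2$ and a set $\Phi$ of surjections from $F$ onto members of $\cS$, closed under automorphisms of the targets. Call a homomorphism $\varphi\colon F\to S$, with $S\in\cS$, \emph{admissible} if one of the following holds:
\begin{itemize}
\item $\varphi$ has size less than $t$;
\item $\varphi$ has size $t$ and is not surjective;
\item $\varphi\in\Phi$.
\end{itemize}
Let $E$ be the quotient of $F$ by the intersection of the kernels of the admissible homomorphisms. We regard these homomorphisms as defined on $E$.

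\begin{prop}\label{prop:tangle}
There are a tangle $\tau$, joining the same pairs of endpoints as $\tau_0$, and a surjection $\eta\colon F_\tau\to E$ such that:
\begin{enumerate}
\item the composites $\Pi\to F_\tau\to E$ and $\Pi\to F\to E$ agree;
\item every homomorphism of size at most $t$ from $F_\tau$ to a member of $\cS$ equals $\varphi\circ\eta$ for an admissible $\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be large. All constants below are independent of $n$. Let $P$ be the pure braid group on $2nr$ strands, labelled in lexicographic order by the pairs $(i,j)$ with $1\leq i\leq r$ and $1\leq j\leq2n$. From $\beta\in P$ we form a tangle $\tau(\beta)$ as follows.
\begin{itemize}
\item Below $\beta$, join $(i,2j-1)$ to $(i,2j)$ for $1\leq j\leq n$.
\item Above $\beta$, join $(i,2j)$ to $(i,2j+1)$ for $1\leq j<n$, and extend $(i,1)$ and $(i,2n)$ up to $\partial B$.
\end{itemize}
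All these tangles join the same pairs of endpoints. The tangle $\tau(1)$ is trivial, and we identify it with $\tau_0$. The standard loops $y_{i,j}$ around the strands at the top of $\beta$ generate $F_{\tau(\beta)}$. The map from $\Pi$ is given by words in them that do not depend on $\beta$. In $F$ we take $\mu_i=y_{i,1}$.

Let $\cX$ be the disjoint union over $S\in\cS$ of the sets of tuples $x=(x_{i,j})\in S^{2nr}$ with product $1$ in which $x_{i,j}$ is conjugate to $x_{i,1}^{(-1)^{j-1}}$ for all $i,j$. The \emph{size} of $x$ is $\prod_i|x_{i,1}^S|$. The group $P$ acts on $\cX$ and preserves size. The top and bottom relations define subsets
\begin{align*}
\cT&=\{x\in\cX\mid x_{i,2j}\,x_{i,2j+1}=1\text{ for all }i\text{ and }1\leq j<n\},\\
\cB&=\{x\in\cX\mid x_{i,2j-1}\,x_{i,2j}=1\text{ for all }i\text{ and }1\leq j\leq n\},
\end{align*}
both invariant under automorphisms of the groups $S$. By the Wirtinger presentation, evaluation on the $y_{i,j}$ identifies the homomorphisms from $F_{\tau(\beta)}$ to members of $\cS$ with
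\[
\{x\in\cT\mid\beta x\in\cB\}.
\]
In particular, $\cT\cap\cB$ consists of the tuples $x^\varphi$ given by $x^\varphi_{i,j}=\varphi(\mu_i)^{(-1)^{j-1}}$, for $\varphi\colon F\to S$.

It suffices to find $\beta\in P$ such that:
\begin{enumerate}
\item[(a)] $\beta x^\varphi\in\cB$ for every admissible $\varphi$;
\item[(b)] if $x\in\cT$ has size at most $t$ and $\beta x\in\cB$, then $x=x^\varphi$ for an admissible $\varphi$.
\end{enumerate}
Indeed, the admissible homomorphisms separate the points of $E$. So (a) shows that $y_{i,j}\mapsto\mu_i^{(-1)^{j-1}}$ defines a surjection $\eta\colon F_{\tau(\beta)}\to E$. It satisfies (1), and (b) gives (2).

Let $Z\subset\cX$ consist of the tuples of size less than $t$ and the nongenerating tuples of size $t$. It is $P$-invariant. A nontrivial conjugacy class of $S$ lies in no proper subgroup. Hence, if $C_1,\dots,C_r$ are classes with $\prod|C_i|=t$, then $\prod|C_i\cap S'|\leq t-1$ for every proper subgroup $S'\subset S$. Summing over the choices of groups, classes and subgroups gives a constant $\kappa$ with
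\begin{equation}\label{eq:small}
|Z|\leq\kappa(t-1)^{2n},\qquad\#\{x\in\cT\cup\cB\text{ of size }t\}\leq\kappa t^{n+1}.
\end{equation}
Let $Y$ be the set of classes $[x]$ of generating tuples $x\in\cX$ of size at least $t$. Let $P'$ be the commutator subgroup of the kernel of the action of $P$ on $Z$. It is normal in $P$.

\claim{1} \emph{There is $\varepsilon>0$ such that, for large $n$, every $P$-orbit $\cO\subset Y$ has at least $\varepsilon t^{2n}$ elements, and $P'$ acts on it as $\Alt(\cO)$.}

\medskip
Let $[x]\in Y$. We may delete the entries equal to $1$, since forgetting their strands maps $P$ onto the smaller pure braid group compatibly with the actions. Every remaining class occurs at least $n$ times. By Theorem \ref{thm:RV}, $\mathrm{Br}_x$ acts as the alternating or symmetric group on an orbit $\cO$ with at least $\varepsilon t^{2n}$ elements.

The pure braid group is normal in $\mathrm{Br}_x$, of index at most $(2nr)!$. For large $n$ this is less than $|\Alt(\cO)|$. So the image of the pure braid group is a nontrivial normal subgroup, and contains $\Alt(\cO)$. In particular $\cO$ is a $P$-orbit. Likewise, the kernel of the action on $Z$ is normal in $P$ of index at most $|Z|!$, which is less than $|\Alt(\cO)|$ by \eqref{eq:small}. Its image therefore contains $\Alt(\cO)$, and the claim follows.

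\medskip
Suppose that $P'$ has the same kernel on two orbits $\cO$ and $\cO'$. Automorphisms of large alternating groups come from permutations, so there is a $P'$-equivariant bijection $\cO\to\cO'$. It is unique, because $\Alt(\cO)$ has trivial centralizer in the symmetric group. As $P'$ is normal in $P$, uniqueness makes it $P$-equivariant. Let $\overline Y$ be the $P$-set obtained from $Y$ by identifying orbits along all these bijections.

On the orbits of $\overline Y$, the group $P'$ has pairwise distinct kernels and nonabelian simple images. By Goursat's lemma,
\begin{equation}\label{eq:product}
P'\longrightarrow\prod_{\cO\subset\overline Y}\Alt(\cO)\quad\text{is surjective.}
\end{equation}

\claim{2} \emph{Distinct elements $[x^\varphi]$ and $[x^\psi]$ of $Y$ have distinct images in $\overline Y$.}

\medskip
It is enough to show that their stabilizers in $P$ differ. The kernels of $\varphi$ and $\psi$ are distinct maximal normal subgroups of $F$, so $\psi$ is surjective on $\ker\varphi$. Choose $i$ with $\psi(\mu_i)\neq1$, and $w\in\ker\varphi$ such that $\psi(w)$ does not commute with $\psi(\mu_i)$.

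We use a standard move (see for instance \cite{Moc}). An adjacent pair of entries $(a,a^{-1})$ can be braided past a neighbouring entry $z$ in two ways. One changes none of the three values. The other conjugates the pair by $z^{\pm1}$ and leaves $z$ unchanged. Carry the pair $(i,1),(i,2)$ around the strands $(1,3),\dots,(r,3)$ according to the word $w$. This gives a pure braid which, for every homomorphism $\chi$ on $F$, conjugates these two entries of $x^\chi$ by $\chi(w)$ and fixes the others. It fixes $x^\varphi$. It changes $x^\psi$ while fixing a generating set of its entries, so it moves $[x^\psi]$. This proves the claim.

\medskip
Let $\overline\Phi\subset\overline Y$ be the image of the tuples $x^\varphi$ with $\varphi\in\Phi$ of size at least $t$. Let $\overline\cT$ and $\overline\cB$ be the images of the generating tuples of size $t$ in $\cT$ and $\cB$. By \eqref{eq:small}, these three sets have $O(t^{n+1})$ elements, whereas every orbit has at least $\varepsilon t^{2n}$. For large $n$, \eqref{eq:product} therefore gives $\beta\in P'$ that fixes $\overline\Phi$ pointwise and maps $\overline\cT\setminus\overline\Phi$ into the complement of $\overline\cB$.

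If $\varphi$ is admissible, then $x^\varphi$ lies in $Z$ or maps into $\overline\Phi$. The map $Y\to\overline Y$ is injective on each orbit, so in both cases $[\beta x^\varphi]=[x^\varphi]$. This gives (a).

Let $x$ be as in (b). If $x\in Z$, then $x=\beta x\in\cT\cap\cB$, and the corresponding homomorphism is admissible. Otherwise $x$ is generating of size $t$, and its image lies in $\overline\Phi$ by the choice of $\beta$. Then $[x]=[\beta x]$, so $x\in\cT\cap\cB$. Claim 2 now shows that $x=x^\varphi$ with $\varphi\in\Phi$.
\end{proof}

\section{Simple quotients ramified at a knot}\label{sec:knots}

Let $X$ be a compact connected oriented 3-manifold. Fix a surjection from $\pi_1(X)$ onto a finite group $Q$, with associated cover $\widetilde X$. For a knot $K$ in the interior of $X$, put $\Gamma(K)=\pi_1(X\setminus K)$, and let $\Gamma_H(K)$ be the preimage of a subgroup $H\subset Q$. The normal subgroup $\Gamma_1(K)$ contains every \emph{meridian} of $K$, that is, every $\Gamma(K)$-conjugate of a fixed meridian $\mu$.

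\begin{Def}
Let $\cR_b(K)$ be the set of surjections $\rho\colon\Gamma_1(K)\to S$, with $S\in\cS$, that are nontrivial on some meridian of $K$, taken up to automorphisms of $S$. It is a finite set on which $Q$ acts by conjugation. We say that $\rho$ \emph{extends to $H$} if it extends to a homomorphism $\Gamma_H(K)\to S$.
\end{Def}

\begin{prop}\label{prop:prune}
Let $R\subset\cR_b(K)$ be a $Q$-invariant subset, possibly empty. There are a knot $K'$ homotopic to $K$ in $X$ and a $Q$-equivariant bijection $R\to\cR_b(K')$ which preserves the target groups and, for each $H$, sends elements that extend to $H$ to elements that extend to $H$.
\end{prop}

\begin{proof}
Let $k_1,\dots,k_m$ be the components of the preimage of $K$ in $\widetilde X$. Their number depends only on the homotopy class of $K$. Define the \emph{size} of $\rho\colon\Gamma_1(K)\to S$ to be $\prod_{j=1}^m|\rho(\mu_{k_j})^S|$. Elements of $\cR_b(K)$ have size between $2$ and $b^m$.

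Let $s\geq2$, and suppose that $R$ contains all elements of size less than $s$. We will find $K'$ and a size-preserving \emph{injection} $R\to\cR_b(K')$, with the other stated properties, whose image contains all elements of size at most $s$. Applying this successively for $s=2,3,\dots,b^m$ proves the proposition.

\medskip\noindent\underline{Choice of a ball.}
Let $\Gamma_0$ be the intersection of the kernels of all homomorphisms from $\Gamma_1(K)$ to members of $\cS$. It is normal of finite index in $\Gamma(K)$. Let $\gamma_1,\dots,\gamma_r$ represent its cosets. Join the base point to $K$ by $r$ embedded arcs, disjoint away from the base point, whose associated meridians are $\gamma_i\mu\gamma_i^{-1}$. A thin regular neighbourhood of their union is a ball $B$ meeting $K$ in a trivial tangle $\tau_0$. The group $F$ of $\tau_0$ has the same image in $\Gamma(K)/\Gamma_0$ as the normal closure $\langle\!\langle\mu\rangle\!\rangle$. The ball has two properties.
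\begin{enumerate}
\item[(i)] Each surjection $\rho$ representing an element of $\cR_b(K)$ is surjective on $F$, and is determined by $\rho|_F$.
\item[(ii)] Each lift of $B$ to $\widetilde X$ meets each $k_j$ in exactly $r/m$ arcs.
\end{enumerate}
For (i), note that $\rho(F)=\rho(\langle\!\langle\mu\rangle\!\rangle)$ is a nontrivial normal subgroup of $S$. If $\rho'$ agrees with $\rho$ on $F$, then they agree on $\langle\!\langle\mu\rangle\!\rangle$. So $\rho(g)^{-1}\rho'(g)$ centralizes $S$ for all $g\in\Gamma_1(K)$, and $\rho=\rho'$. Property (ii) holds because the $\gamma_i$ map to each element of $Q$ equally often, and $Q$ permutes the $k_j$ transitively.

For $\gamma\in\Gamma(K)$, write $\rho^\gamma(g)=\rho(\gamma g\gamma^{-1})$. Up to conjugacy, the maps $\rho^\gamma|_F$ are the restrictions of $\rho$ to the lifts of $B$. By (ii),
\begin{equation}\label{eq:size}
\operatorname{size}(\rho^\gamma|_F)=\operatorname{size}(\rho)^{r/m}.
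\end{equation}

\medskip\noindent\underline{Replacing the tangle.}
Apply Proposition \ref{prop:tangle} with $t=s^{r/m}$, and with $\Phi$ the set of restrictions to $F$ of all representatives of elements of $R$. Let $K'$ be obtained from $K$ by replacing $\tau_0$ with $\tau$. The same endpoints are joined, so $K'$ is a knot homotopic to $K$, and (ii) still holds. Hence \eqref{eq:size} holds for $K'$, with $F_\tau$ in place of $F$.

Let $\Delta$ be the fundamental group of the part of $X\setminus K$ outside the interior of $B$. By van Kampen's theorem and Proposition \ref{prop:tangle}(1), we have surjections of pushouts
\[
\Gamma(K)=\Delta*_\Pi F\ \longrightarrow\ \overline\Gamma=\Delta*_\Pi E\ \longleftarrow\ \Delta*_\Pi F_\tau=\Gamma(K'),
\]
compatible with the maps to $Q$. Their kernels are normally generated by $\ker(F\to E)$ and $\ker\eta$ respectively. Let $\overline\Gamma_H\subset\overline\Gamma$ be the preimage of $H$. A homomorphism $\rho$ on $\Gamma_1(K)$ factors through $\overline\Gamma_1$ exactly when every $\rho^\gamma|_F$ factors through $E$. The analogous statement holds for $K'$.

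Since $R$ is $Q$-invariant, each $\rho\in R$ factors through $\overline\Gamma_1$, and so gives a surjection on $\Gamma_1(K')$. Sizes are unchanged, as they can be computed on meridians outside the lifts of $B$. We obtain a $Q$-equivariant injection $R\to\cR_b(K')$. An extension of $\rho$ to $\Gamma_H(K)$ factors through $\overline\Gamma_H$, because the kernel of $\Gamma(K)\to\overline\Gamma$ lies in $\ker\rho$. It therefore gives an extension to $\Gamma_H(K')$.

Finally, let $\rho'\in\cR_b(K')$ have size at most $s$. By \eqref{eq:size} and Proposition \ref{prop:tangle}(2), it factors through $\overline\Gamma_1$. It thus corresponds to an element $\rho\in\cR_b(K)$ of the same size, and $\rho|_F$ is admissible. If the size is less than $s$, then $\rho\in R$ by assumption. If it equals $s$, then $\rho|_F$ has size $t$ and is surjective by (i). So $\rho|_F\in\Phi$, and (i) gives $\rho\in R$.
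\end{proof}

\begin{corollary}\label{cor:mark}
Let $H\subset Q$ be a subgroup and $c\geq0$ an integer. Let $S=\PSL_2(\F_\ell)$ for a prime $\ell\geq5$, and put $b=|S|$. There is a knot $K\subset X$ such that:
\begin{enumerate}
\item every element of $\cR_b(K)$ has target $S$, and its stabilizer in $Q$ is conjugate to $H$;
\item more than $c$ elements of $\cR_b(K)$ extend to $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $J$ be a connected sum of $c+1$ trefoils in a ball of $X$, and let $\pi_J$ be its knot group, so that $\Gamma(J)=\pi_1(X)*\pi_J$. The trefoil group surjects onto $\PSL_2(\Z)$, and hence onto $S$. Abelianizing all summands but one gives $c+1$ surjections $\pi_J\to S$ with distinct kernels. Each is nontrivial on the meridian $\mu\in\pi_J$, which normally generates $\pi_J$.

The ball has $[Q:H]$ lifts to the cover of $X$ associated with $H$. So $\Gamma_H(J)$ is the free product of the group of that cover with $[Q:H]$ conjugates of $\pi_J$, one of which is $\pi_J$ itself. Killing the other factors gives a retraction $\Gamma_H(J)\to\pi_J$. Compose it with the surjections above and restrict to $\Gamma_1(J)\supset\pi_J$. This gives $c+1$ distinct elements $\rho_0,\dots,\rho_c$ of $\cR_b(J)$ that extend to $H$, and so are fixed by $H$.

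Moreover, $\rho_j(\gamma\mu\gamma^{-1})\neq1$ exactly when $\gamma\in\Gamma_H(J)$. So the stabilizer of $\rho_j$ is exactly $H$. Apply Proposition \ref{prop:prune} to the union of the $Q$-orbits of the $\rho_j$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Construction of the link}
Let $K_1,\dots,K_e$ be the components of the given finite link, and put $Q_e=1$ and $b_e=60$. Suppose that $n>e$ and that $K_1,\dots,K_{n-1}$ have been chosen. Let $X_n$ be the exterior of $L_{n-1}$. Let $Q_n$ be the quotient of $\pi_1(X_n)$ by the intersection of its subgroups of index at most $n$. This is a finite group with a natural surjection $Q_n\to Q_{n-1}$. We choose $K_n\subset X_n$, using the notation of Section \ref{sec:knots} for the pair $(X_n,Q_n)$.

\medskip\noindent\underline{If $n$ is not a square,}
put $b_n=b_{n-1}$. Choose $g_n\in Q_n$ by choosing its images $g_{n,m}\in Q_m$ successively for $m=e+1,\dots,n$, starting from $g_{n,e}=1$. Take $g_{n,m}$ to be a preimage of $g_{n,m-1}$ that has occurred least often among the earlier $g_{n',m}$. Represent $g_n$ by a knot in $X_n$, and apply Proposition \ref{prop:prune} with $R=\emptyset$. This gives a knot $K_n$ whose class in $Q_n$ is that of $g_n$, and for which
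\[
\cR_{b_n}(K_n)=\emptyset.
\]

\medskip\noindent\underline{If $n$ is a square,}
choose a group $S_n=\PSL_2(\F_\ell)$, with $\ell$ prime, of order $b_n>b_{n-1}$. For a group $\Gamma$, let $a_n(\Gamma)$ be the number of normal subgroups with quotient isomorphic to $S_n$; if $\Gamma$ is profinite we count only open ones. Let $c_n$ be the maximum of $a_n$ over the preimages in $\pi_1(X_n)$ of the subgroups of $Q_n$. It is finite, since these groups are finitely generated. Choose a subgroup $\overline H_n\subset Q_n$ as described next, and let $K_n$ be the knot given by Corollary \ref{cor:mark} for $\overline H_n$, $c_n$ and $S_n$.

To choose $\overline H_n$, assign in advance a pair $(m,i)$ of positive integers to each square, so that every pair is used infinitely often. Number the subgroups of each $Q_m$ when it is constructed. If $n$ is assigned $(m,i)$, with $e<m\leq n$, and $Q_m$ has an $i$-th subgroup, let $\overline H_n$ be its preimage. Otherwise put $\overline H_n=Q_n$.

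\medskip
Let $\cL=\bigcup_nK_n$. Every finite quotient of every $\pi_1(M\setminus L_j)$ factors through $Q_n$ for large $n$, so $G=\varprojlim Q_n$. Put $V_n=\ker(G\to Q_n)$, and let $H_n\subset G$ be the preimage of $\overline H_n$. Every open subgroup of $G$ equals $H_n$ for infinitely many squares $n$.

\begin{lemma}\label{lem:ischeb}
The link $\cL$ is Chebotarev.
\end{lemma}

\begin{proof}
Fix $m>e$. At every stage, the numbers of times that two elements in the same fibre of $Q_m\to Q_{m-1}$ have occurred as $g_{n,m}$ differ by at most one. By induction on $m$, the sequence $(g_{n,m})_n$ is equidistributed in $Q_m$. For nonsquare $n\geq m$, the class of $K_n$ in $Q_m$ is that of $g_{n,m}$. The squares have density zero, so the Chebotarev law holds for each $Q_m$, and hence for every finite quotient.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $n>e$ be a square. Then $a_n(H_n)>c_n$. Every open subgroup $H\supset V_n$ with $a_n(H)>c_n$ lies in a $G$-conjugate of $H_n$.
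\end{lemma}

\begin{proof}
The first statement follows from Corollary \ref{cor:mark}(2).

For $m\geq n$, let $\Gamma^{(m)}$ be the preimage of $H$ in $\pi_1(M\setminus L_m)$. Then $H$ is the inverse limit of the profinite completions of these groups. So a continuous surjection $\rho\colon H\to S_n$ comes from some $\Gamma^{(m)}$. Take the least such $m\geq n$.

Suppose that $m>n$. The kernel of $\Gamma^{(m)}\to\Gamma^{(m-1)}$ is generated by the meridians of $K_m$, so $\rho$ is nontrivial on one of them. Its restriction to the normal subgroup $\Gamma_1(K_m)$ of $\Gamma^{(m)}$ is then nontrivial, hence surjective. As $|S_n|\leq b_m$, this is an element of $\cR_{b_m}(K_m)$ with target $S_n$. But that set is empty if $m$ is not a square. If $m$ is a square, its elements have target $S_m$, and $|S_m|>|S_n|$. This contradiction shows that $m=n$.

Up to automorphisms of $S_n$, at most $c_n$ surjections $\Gamma^{(n)}\to S_n$ kill all meridians of $K_n$. So if $a_n(H)>c_n$, some surjection does not. Its restriction to $\Gamma_1(K_n)$ is an element of $\cR_{b_n}(K_n)$ fixed by $H/V_n$. Corollary \ref{cor:mark}(1) completes the proof.
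\end{proof}

\subsection{Open homomorphisms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cL$ be the link just constructed, which is Chebotarev by Lemma \ref{lem:ischeb}. Let $\sigma\colon U\to G$ be an open homomorphism with image $U'$.

\claim{1} \emph{For every open subgroup $H\subset U'$, the group $\sigma^{-1}(H)$ lies in a $G$-conjugate of $H$.}

\medskip
Choose a square $n$ with $H_n=H$, so large that $V_n\subset\sigma^{-1}(H)$. Since $\sigma^{-1}(H)$ surjects onto $H$, we have
\[
a_n(\sigma^{-1}(H))\geq a_n(H)>c_n.
\]
The claim follows from Lemma \ref{lem:detect}.

\claim{2} \emph{The map $\sigma$ is conjugation by a unique element of $G$.}

\medskip
Let $V\subset U'$ be open and normal in $G$. Claim 1 with $H=V$ gives $\ker\sigma\subset V$. Hence $\sigma$ is injective, and its inverse is an open homomorphism $\sigma^{-1}\colon U'\to G$. For $g\in U'$, Claim 1 with $H=\langle g\rangle V$ shows that $g\in\Omega_V(\sigma^{-1})$. Thus $\Omega(\sigma^{-1})=U'$. By Proposition \ref{prop:measure}, $\sigma^{-1}$ is conjugation by a unique element of $G$, and so is $\sigma$.

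\medskip
By the Galois correspondence, the maps of covers $M_{U_1}\to M_{U_2}$ correspond to the cosets $U_2\alpha$ with $\alpha U_1\alpha^{-1}\subset U_2$. By Claim 2, these cosets correspond bijectively to the open homomorphisms $U_1\to U_2$ modulo $\Inn(U_2)$.
\end{proof}

\section{Further questions}\label{sec:questions}

The links of Theorem \ref{thm:main} are built by induction, whereas McMullen's links come from flows. We do not know whether any of the latter have the same rigidity. The homomorphism of Theorem \ref{thm:example} comes from a self-covering of the flow, which suggests that symmetries may be the only obstruction.

\begin{question}
Is there a pseudo-Anosov flow whose closed orbits satisfy the conclusion of Theorem \ref{thm:main}?
\end{question}

\begin{question}
For the planetary link of the figure-eight knot, is every isomorphism between open subgroups of $G$ induced by a homeomorphism between complements of finitely many closed orbits in the two covers?
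\end{question}

\end{document}
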